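\documentclass[showpacs,onecolumn]{revtex4}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Tr{{\rm Tr}\,}
\def\re{{\rm Re}\,}
\def\CK{{\cal K}}
\def\CT{{\cal T}}
\def\CD{{\cal D}}
\def\CE{{\cal E}}
\def\av#1{\langle #1\rangle}

\begin{document}

\title{Virial coefficients of the polarized Fermi gas to all orders
and at any scattering length: the polaron sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the virial coefficients $b_{n,1}$ of $n$ spin-up fermions and one
spin-down fermion with zero-range interactions in three dimensions, keeping
all few-body processes. For every scattering length, including the unitary
limit, their series converges for fugacities $|z|\le1$ and continues
analytically to the plane cut along $(-\infty,-1]$. An explicit rearrangement
of it converges at every nonzero temperature.

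The coefficients have a complete large-order expansion
$(-1)^{n-1}n^{-3/2}(C_0+C_1/n+\dots)$, with amplitudes that are entire in the
inverse scattering length. The alternation of signs conjectured by Hou and
Drut is proved for all $n$ at weak coupling, and for all large $n$ at every
coupling outside a discrete, possibly empty, set.

The results extend to an anisotropic harmonic trap in the Local Density
Approximation.
\end{abstract}

\maketitle

\section{Introduction}

At high temperature the pressure of a two-component Fermi gas near a Feshbach
resonance is described by the virial expansion
\beq \label{virial}
\beta P\lambda_T^3=\sum_{n,l}b_{n,l}\,z_\uparrow^n z_\downarrow^l .
\eeq
For zero-range interactions the coefficients depend only on the ratio
$$\alpha=\frac{\lambda_T}{a}$$
of the thermal wave length to the scattering length.

Marcelino, Nicolai, Roditi and LeClair \cite{Marcelino} obtained the first four
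coefficients $b_n$ of the unpolarized gas for all $\alpha$, in an approximation
limited to two-body processes. They also expanded $b_2$ and $b_3$ at weak
coupling and included a trap. Without that approximation, the second order is
classical \cite{BU} and the third is known at all couplings
\cite{Liu,Leyronas}. The fourth has been estimated by several methods
\cite{Ngam,Yan,Endo16}, and Hou and Drut \cite{HouDrut} reached the fifth
numerically. All orders are accessible when the minority particle is
infinitely heavy, since the problem is then a one-body one \cite{Endo22}.

For equal masses these calculations proceed one order at a time. The behavior
at large order, which is needed in order to sum the series, appears in
Castin's list of open questions \cite{Castin}. Hou and Drut singled out the
``polaron sequence'' $b_{n,1}$. Its first two members give the interaction
parts of the second and third coefficients, $\Delta b_2=b_{1,1}/2$ and
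$\Delta b_3=b_{2,1}$. For $\alpha\le0$ and $n\le4$ they found that it decreases
in modulus and alternates in sign, and they conjectured that the alternation
continues for all $n$.

Here we treat this whole sequence without approximation. Its generating function
\beq \label{F}
F(z)=1+\sum_{n\ge1}b_{n,1}z^n,\qquad z=z_\uparrow ,
\eeq
gives the density of a dilute minority component,
$n_\downarrow\lambda_T^3=z_\downarrow F(z)$. We prove three statements.

(i) For every $\alpha$, the series (\ref{F}) converges for $|z|\le1$ and $F$ is
analytic in $\CD=\mathbb{C}\setminus(-\infty,-1]$.

(ii) There are entire functions $C_j(\alpha)$ such that, for every $\alpha$ and
every $J$,
\beq \label{main}
b_{n,1}=\frac{(-1)^{n-1}}{n^{3/2}}
\left[\,\sum_{j=0}^{J-1}\frac{C_j(\alpha)}{n^j}+O(n^{-J})\right].
\eeq
For real $\alpha$ outside a set $\CE$ with no accumulation point, the radius of
convergence is exactly one, and from some order on $b_{n,1}$ alternates in sign
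and decreases in modulus.

(iii) There is an $\alpha_0>0$, independent of $n$, such that for
$\alpha\le-\alpha_0$ the numbers $(-1)^{n-1}b_{n,1}$ are positive and strictly
decreasing for all $n\ge1$.

We do not prove the conjecture for all $n$ at strong coupling, and we do not
prove that $\CE$ is empty or that it excludes $\alpha=0$. For $a>0$ the
molecules are included, so our results do not concern the upper branch.

The inputs specific to zero-range interactions are two theorems of Moser and
Seiringer \cite{MS1,MS2}. We also borrow the expansion in occupation numbers of
Lee and Yang \cite{LeeYang}, the exponential weights of Davies \cite{Davies},
and from constructive field theory the pull-through formula and the use of the
Pauli principle in small cells \cite{Constructive}. The main new step is to
treat exactly the fermions that start near the impurity, and to expand only in
the remaining ones. This gives a series that converges at any coupling and for
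complex fugacity.

In the next section we define the model. In section III we bound the
imaginary-time evolution, keeping track of the particle number. In section IV
we derive the convergent expression for $F$. In section V we obtain (i) and
(\ref{main}). In section VI we study weak coupling, which gives (iii) and
completes (ii). In section VII we add a trap.

\section{Formalism and conventions}

We set $\hbar=m=\beta=1$, so that $\lambda_T=\sqrt{2\pi}$. The spin-down
particle, or impurity, has position $X$. The spin-up fermions have operators
$\psi(u)=\int\bar u\psi$ and $\psi^\dagger(u)$, of norm $\|u\|$. We write
$h=-\nabla^2/2$, $U=e^{-h}$, $p_t(x-y)$ for the kernel of $e^{-th}$, and
$\av{x}=(1+x^2)^{1/2}$. The total kinetic energy is $H_0$. For a one-body
operator $B$, $\Gamma(B)$ acts as $B^{\otimes N}$ on $N$ fermions.

The interaction is formally $gA^\dagger A$, where $A$ is the field $\psi$ at the
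point $X$. Let $A_\Lambda$ contain only the momenta below $\Lambda$. For $E>0$
define
\beq \label{GT}
G_E=(H_0+E)^{-1}A^\dagger,\qquad
T_E=\lim_{\Lambda\to\infty}\left[\frac{\Lambda}{2\pi^2}
-A_\Lambda(H_0+E)^{-1}A_\Lambda^\dagger\right].
\eeq
The limit is taken between functions of compact support in momentum, and
extends to a form on the Sobolev space ${\cal H}^{1/2}$. The states of finite
energy are $\Psi=w+G_E\xi$, with $w\in{\cal H}^1$ and $\xi\in{\cal H}^{1/2}$.
The ``charge'' $\xi=\Xi\Psi$ has one fermion less than $\Psi$ and does not
depend on $E$. The Hamiltonian $H$ is defined by the form
\beq \label{form}
q_\alpha(\Psi)+E\|\Psi\|^2=\av{w,(H_0+E)w}+\av{\xi,(T_E+\nu)\xi},
\qquad \nu=-\frac{1}{4\pi a}=-\frac{\alpha}{4\pi\lambda_T}.
\eeq

The first result we use is the stability theorem of \cite{MS1}. For equal
masses $q_\alpha$ is closed and bounded below, $q_0\ge0$, and
\beq \label{stab}
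T_E\ge c\sqrt E
\eeq
with $c>0$ independent of $N$. (The constant is given by an explicit integral,
evaluated numerically in \cite{MS1}.) The domain of $H$ consists of the $\Psi$
with $w\in{\cal H}^2$, $\xi$ in the domain of $T_E$ and $Aw=(T_E+\nu)\xi$. On it
$(H+E)\Psi=(H_0+E)w$.

The second is the localization formula in section 3 of \cite{MS2}. Let $J$ be a
smooth function of all the positions, symmetric in the fermions, bounded and
with bounded derivatives. Then $J$ preserves the form domain, and $\Xi J\Psi$ is
$\Xi\Psi$ times the value of $J$ with one fermion placed at $X$. For real $J$,
\beq \label{IMS}
q_0(J\Psi)-\re q_0(J^2\Psi,\Psi)=\tfrac12\big\||\nabla J|\Psi\big\|^2 .
\eeq

From (\ref{form}) and (\ref{stab}) we get, for every $E>0$,
\beq \label{charge}
\|\Xi\Psi\|^2\le CE^{-1/2}\left[q_0(\Psi)+E\|\Psi\|^2\right].
\eeq
Hence $q_\alpha(\Psi)=q_0(\Psi)+\nu\|\Xi\Psi\|^2$ is an entire family of closed
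sectorial forms \cite{Kato}. We work in either of two regimes: $\alpha$ in a
bounded subset of $\mathbb{C}$, or $\alpha\in(-\infty,0]$. In both,
$\re q_\alpha\ge q_0/2-C$. The positive constants $C$ and $c$ may change from
line to line. They never depend on $N$, on the order $k$ of the expansion
below, or on $\alpha$ within a regime.

Let $\phi$ restrict $X$ to the unit cube centered at the origin, and let
$\chi_R$ be the indicator of the ball of radius $R$. With the trace running over
all $N$, define
\beq \label{average}
\av{Y}_B=\lambda_T^3\,\frac{\Tr[\phi\,\Gamma(B)Y]}{\det(1+BU)},
\qquad F_R(z)=\av{e^{-H}}_{z\chi_R}.
\eeq
The denominator removes the clusters not connected to the impurity. The
coefficient of $z^n$ in $F_R$ is thus the usual cluster integral, with the $n$
fermions integrated over the ball. By definition $b_{n,1}$ is its limit as
$R\to\infty$. The existence of this limit is part of what we prove.

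\section{Bounds on the imaginary-time evolution}

{\it A confined partition function.}
On the subspace $H_0\le E$ the operator $A$ annihilates a single orbital, of
norm $CE^{3/4}$. Summing over dyadic energy shells gives
\beq \label{Abound}
\|A(H_0+E)^{-r}\|\le C_rE^{3/4-r},\qquad r>3/4 .
\eeq
Using $r=7/8$ for $G_E\xi$, together with (\ref{form}) and (\ref{charge}), we find
\beq \label{kinetic}
\|(1+H_0/E)^{1/8}\Psi\|^2\le C\left[q_0(\Psi)/E+\|\Psi\|^2\right].
\eeq

Introduce the auxiliary potential $W=\gamma\log\av{X}+\gamma\sum_i\log\av{x_i}$.
Let $\Psi$ lie in the spectral subspace of $q_0+W$ below $E\ge1$, with $N$
fermions. By (\ref{kinetic}) and Markov's inequality there is a constant $b$,
independent of $\gamma$, such that the projections $\Pi_1$ on $H_0\le bE$ and
$\Pi_2$ on $W\le bE$ each change $\Psi$ by at most $\|\Psi\|/4$. Then
$\|\Pi_1\Pi_2\Psi\|\ge\|\Psi\|/2$, so the dimension of the subspace is at most
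$$4\Tr\Pi_1\Pi_2\le4e^{2tbE}\,\Tr e^{-tH_0}e^{-tW}$$
for any $t>0$. We take $t=1/(48b)$ and fix $\gamma=4/t$ once and for all. The
one-body trace of $e^{-th}\av{x}^{-4}$ is finite, so by antisymmetry the last
trace is at most $C^{N+1}/N!$. The eigenvalues $E_1\le E_2\le\dots$ of $q_0+W$
therefore satisfy
\beq \label{ZN}
\sum_je^{-E_j/12}\le C^{N+1}/N! .
\eeq

{\it One time interval.}
Let $\Phi$ be real, smooth and symmetric, with bounded derivatives and
$|\nabla\Phi|\le L$. For $0<\tau\le1/3$ put
$S_\Phi(\tau)=e^{\Phi}e^{-\tau H}e^{-\Phi}$. We claim that
\beq \label{w1}
\|S_\Phi(\tau)\|\le Ce^{C\tau L^2},\qquad
\|\Xi S_\Phi(\tau)\|+\|S_\Phi(\tau)\Xi^\dagger\|\le C\omega(\tau)e^{C\tau L^2},
\qquad \omega(\tau)=\frac{\tau^{-1/4}}{(1+|\alpha|\sqrt\tau)^{3/4}} .
\eeq
We also claim that the singular values $s_j$ of $e^{-3\tau W}S_\Phi(\tau)$ obey
\beq \label{w2}
\sum_js_j^p\le e^{C(L^2+N+1)}/N!
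\eeq
for $p=1/(3\tau)$, and, when $\Phi=0$, also for $p=1/(6\tau)$.

It is enough to treat bounded $\Phi$, since one can use $n\tanh(\Phi/n)$ and
take a weak limit. By (\ref{IMS}), the second derivative of
$q_0(e^{i\theta\Phi}\Psi)$ in $\theta$ is constant, so
$$q_0(e^{i\theta\Phi}\Psi)=q_0(\Psi)+\theta\,j(\Psi)
+\tfrac12\theta^2\big\||\nabla\Phi|\Psi\big\|^2 .$$
This polynomial is nonnegative, which forces
$|j(\Psi)|\le q_0(\Psi)+L^2\|\Psi\|^2/2$. Continuing to imaginary $\theta$, the
form of $e^\Phi He^{-\Phi}$ is $q_\alpha+ij-|\nabla\Phi|^2/2$. After adding
$L^2+C$, it has real part at least $q_0/2$ and takes values in a fixed sector.

The standard bounds for such semigroups \cite{Kato} give the first inequality
in (\ref{w1}), and also
$q_0(S_\Phi\Psi)\le C\tau^{-1}e^{C\tau L^2}\|\Psi\|^2$. Equation (\ref{charge})
with $E=1/\tau$ then gives $\|\Xi S_\Phi\|\le C\tau^{-1/4}e^{C\tau L^2}$, which
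suffices for bounded $\alpha$. For $\alpha\le0$ the boundary condition implies
\beq \label{resolvent}
\Xi(H+E)^{-1}=(T_E+\nu)^{-1}G_E^\dagger,\qquad
(H+E)^{-1}=(H_0+E)^{-1}+G_E(T_E+\nu)^{-1}G_E^\dagger .
\eeq
With (\ref{stab}), (\ref{Abound}) and $E=1/\tau$, this gives
$\|\Xi e^{-\tau H}\|\le C\tau^{-1/4}/(1+|\alpha|\sqrt\tau)$. Now apply the
three-lines theorem to $\Xi S_{4\zeta\Phi}$ on $0\le\re\zeta\le1$. The imaginary
part of $\zeta$ only produces phases, which pass through $\Xi$. At $\zeta=1/4$
one obtains (\ref{w1}). The bound with $\Xi^\dagger$ follows by taking adjoints.

For (\ref{w2}), let $\Psi_t=e^{-3tW}S_\Phi(t)\Psi$. Since
$|\nabla W|^2\le C(N+1)$, equation (\ref{IMS}) gives
$$\frac{d}{dt}\|\Psi_t\|^2\le-(q_0+W)(\Psi_t)+\Delta\|\Psi_t\|^2,\qquad
\Delta=C(L^2+N+1).$$
The logarithmic derivative of the Gram determinant of $l$ such solutions is the
sum of these derivatives over an orthonormal basis of their span. It is
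therefore at most $\sum_{j\le l}(\Delta-E_j)$. Hence
$\prod_{j\le l}s_j\le\prod_{j\le l}e^{\tau(\Delta-E_j)/2}$ for every $l$. Such
inequalities between products imply the same inequality between the sums of
$p$-th powers \cite{Simon}, and (\ref{ZN}) gives (\ref{w2}).

{\it A chain of vertices.}
Take times $0=t_0<t_1<\dots<t_{2k}<t_{2k+1}=1$, and let $\tau_j=t_{j+1}-t_j$.
Let $k$ of the vertices $V_1,\dots,V_{2k}$ be of the annihilation type
$g_j(X)\Xi$, and the other $k$ of the creation type $\Xi^\dagger g_j(X)$. Define
\beq \label{chain}
\CT(g_1\otimes\dots\otimes g_{2k})=
\av{e^{-\tau_{2k}H}V_{2k}\cdots e^{-\tau_1H}V_1e^{-\tau_0H}}_{B_0},
\qquad B_0=z\chi_4 .
\eeq
The operator $\chi_4U\chi_4$ is compact and $U$ has no eigenvalue $1$, so its
norm is $1/r_0$ with $r_0>1$. Thus $\det(1+B_0U)$ has no zeros in
$\CD_0=\mathbb{C}\setminus(-\infty,-r_0]$, a domain that contains $z=-1$. The
estimates that follow are uniform for $z$ in compact subsets of $\CD_0$.

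Suppose that $g_j$ is supported in a convex set $Q_j$. Let $Q_0=Q_{2k+1}$ be the
unit cube, and let $d_j$ be the distance from $Q_j$ to $Q_{j+1}$. Then
\beq \label{chainbound}
|\CT(g_1\otimes\dots\otimes g_{2k})|\le
C^{k+1}\,\Omega\,e^{-cI}\prod_j\sup_x\av{x}^\gamma|g_j(x)|,
\qquad I=\sum_{j=0}^{2k}\frac{d_j^2}{\tau_j}.
\eeq
Here $\Omega$ is the product of a factor $\omega(\tau_{j-1})$ for each
annihilation vertex $V_j$ and a factor $\omega(\tau_j)$ for each creation vertex.

To prove this, insert $e^{t_jW}e^{-t_jW}$ at each time $t_j$. Passing these
weights through a vertex costs at most $\av{X}^\gamma$, and at the final time
$\|\phi\Gamma(B_0)e^W\|\le C^{N+1}$. On the $j$-th interval add the weight
$e^{v\,{\bf n}\cdot X}$, where the unit vector ${\bf n}$ separates $Q_j$ from
$Q_{j+1}$. This gains a factor $e^{-vd_j}$.

Split the interval into thirds. Use (\ref{w1}) on the outer thirds and
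(\ref{w2}) on the middle one, which changes the weight from $e^{-t_jW}$ to
$e^{-t_{j+1}W}$. Apart from the factors $\omega$, the Schatten norm of index
$1/\tau_j$ of the interval is at most
$$C\,e^{-vd_j+C\tau_jv^2}\left(C^{N_j+1}/N_j!\right)^{\tau_j},$$
where the number of fermions $N_j$ lies between $N-k$ and $N+k$. Optimize over
$v$ and use H\"older's inequality with $\sum\tau_j=1$. The remaining sum
$\sum_NC^{N+k+1}/\max(N-k,0)!$ is at most $C^{k+1}$, and (\ref{chainbound})
follows. Since we have bounded trace norms, $\CT$ is analytic in $z\in\CD_0$
and in $\alpha$. The case $k=0$ shows the same for $F_4$.

The time integrals satisfy
\beq \label{time}
\int dt_1\cdots dt_{2k}\,\Omega\le\frac{C^k}{1+|\alpha|},\qquad k\ge1 .
\eeq
For $k\ge2$, use $\omega\le(1+|\alpha|)^{-1/4}\tau^{-3/8}$ and the fact that each
interval carries at most two factors $\omega$. For $k=1$, the two orderings are
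bounded by $\int_0^1\omega^2$ and $(\int_0^1\omega)^2$, and both are at most
$C/(1+|\alpha|)$.

\section{Expression for the virial coefficients in the hole-line expansion}

{\it Changing the occupation numbers.}
To a fugacity operator $B$, supported in a bounded region, we associate the
occupation operator $f_B=(1+BU)^{-1}B$. It determines $B$, and
\beq \label{fdiff}
f_{B'}-f_B=(1+B'U)^{-1}(B'-B)(1+UB)^{-1}.
\eeq
Let $u,v$ be bounded functions of compact support. For a number-conserving $Y$
define
\beq \label{D}
Y'=Y\psi^\dagger(v)-\psi^\dagger(Uv)Y,\qquad D_{uv}Y=\psi(u)Y'+Y'\psi(Uu).
\eeq
We claim that, for small $v$,
\beq \label{rankone}
\av{Y}_{B'}=\av{Y+D_{uv}Y}_B\qquad\hbox{if}\qquad f_{B'}=f_B+|v\rangle\langle u| .
\eeq
We only need this for $Y=e^{-H_0}$ and for time integrals of chains. For these
the traces converge absolutely, by the bounds of section III.

Put $Z=\Tr[\phi\Gamma(B)Y]$ and
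$Z(v,u)=\Tr[\phi\,\psi^\dagger(v)\Gamma(B)\psi(u)Y]$. By cyclicity and
$\Gamma(B)\psi^\dagger(v)=\psi^\dagger(Bv)\Gamma(B)$, the four terms of
$\Tr[\phi\Gamma(B)D_{uv}Y]$ are
$$Z(v,u),\qquad Z(BUv,u)-\av{u,Uv}Z,\qquad Z(v,B^\dagger Uu),\qquad
Z(BUv,B^\dagger Uu)-\av{u,UBUv}Z .$$
Write $\tilde v=(1+BU)v$, $\tilde u=(1+B^\dagger U)u$ and
$\eta=\av{u,U\tilde v}$. Using
$\Gamma(B+|v\rangle\langle u|)=\Gamma(B)+\psi^\dagger(v)\Gamma(B)\psi(u)$, we get
$$\Tr[\phi\Gamma(B)(Y+D_{uv}Y)]=(1-\eta)\Tr[\phi\Gamma(B')Y],\qquad
B'=B+\frac{|\tilde v\rangle\langle\tilde u|}{1-\eta}.$$
For $Y=e^{-H_0}$ one has $Y'=0$, so $\det(1+BU)=(1-\eta)\det(1+B'U)$. Finally
$(1+B'U)v=\tilde v/(1-\eta)$, so (\ref{fdiff}) gives
$f_{B'}-f_B=|v\rangle\langle u|$. This proves (\ref{rankone}).

{\it Commuting the field through the evolution.}
Let $\alpha$ be real and $u$ a Schwartz function, and put
$L_u=\bar u(X)-\psi(hu)G_E$. The relations $[\psi(u),H_0]=\psi(hu)$ and
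$\{\psi(u),A^\dagger\}=\bar u(X)$ give
\begin{align*}
\{\psi(u),G_E\}&=(H_0+E)^{-1}L_u,\\
\{\psi^\dagger(u),G_E\}&=(H_0+E)^{-1}\psi^\dagger(hu)G_E,\\
[\psi(u),T_E]&=G_E^\dagger L_u .
\end{align*}
The last one is obtained at finite $\Lambda$ from the first, and then by passing
to the limit. The right sides of the first two have range in ${\cal H}^2$.
Therefore $\psi(u)$ and $\psi^\dagger(u)$ both anticommute with $\Xi$, and so
also with $\Xi^\dagger$.

If $\Psi=w+G_E\xi$ is in the domain of $H$, then $\psi(u)\Psi$ has charge
$-\psi(u)\xi$ and regular part $w'=\psi(u)w+(H_0+E)^{-1}L_u\xi$. The third
relation gives $Aw'=-(T_E+\nu)\psi(u)\xi$, which is the boundary condition.
Applying $H_0+E$ to $w'$ we find $[\psi(u),H]=\psi(hu)-\bar u(X)\Xi$. In
integrated form,
\beq \label{pull}
\psi(u)e^{-\tau H}-e^{-\tau H}\psi(e^{-\tau h}u)=
\int_0^\tau dt\,e^{-(\tau-t)H}\,\overline{(e^{-(\tau-t)h}u)}(X)\,\Xi\,e^{-tH}.
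\eeq
By dominated convergence this extends to bounded $u$ of compact support. By
(\ref{w1}) it may be used between vertices.

Equation (\ref{pull}) and its adjoint show that $D_{uv}$ inserts two vertices in
a chain, at all possible times and with the usual fermionic signs. They are
$\Xi^\dagger(e^{-th}v)(X)$ at time $t$ and
$\overline{(e^{-(1-t')h}u)}(X)\Xi$ at time $t'$.

{\it The expansion.}
Let $B=B_0+z\Pi$, where $\Pi$ is the orthogonal projection on finitely many
smooth functions supported in $4<|y|<R$. By (\ref{fdiff}),
\beq \label{K}
f_B-f_{B_0}=(1+B_0U)^{-1}K(1+UB_0)^{-1},\qquad
K=z\Pi-z^2\Pi U(1+BU)^{-1}\Pi .
\eeq
This is a finite sum $\sum_j|v_j\rangle\langle u_j|$, with bounded functions of
compact support. For small $z$, iterating (\ref{rankone}) gives
$\av{e^{-H}}_B=\av{\prod_j(1+D_{u_jv_j})e^{-H}}_{B_0}$. Collecting the terms with
$k$ factors $D$ by the Cauchy--Binet formula, we obtain
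\beq \label{expansion}
\av{e^{-H}}_B=F_4(z)+\sum_{k\ge1}F^{(k)},\qquad
F^{(k)}=\sum\pm\int dt_1\cdots dt_{2k}\,
\CT\Big(\det\big[{\cal G}(x_i,t_i;x_j,t_j)\big]\Big).
\eeq
The inner sum runs over the $\binom{2k}{k}$ arrangements of the two types of
vertex, which also fix the signs. Rows are labeled by creation vertices and
columns by annihilation vertices. The hole propagator ${\cal G}(x,t;x',t')$ is
the kernel of $e^{-th}(f_B-f_{B_0})e^{-(1-t')h}$.

The reason for subtracting $f_{B_0}$ is that ${\cal G}$ is then smooth near the
starting point of the impurity. To see this, put $\chi^c=1-\chi_4$, so that
$K=\chi^cK\chi^c$. For $p_t=p_t(x-\cdot)$ one has
$$\chi^c(1+UB_0)^{-1}p_t=\chi^cp_t+z\chi^c(1+UB_0)^{-1}(U\chi^cp_t-p_{1+t}).$$
Both $U$ and $(1+UB_0)^{-1}=1-UB_0(1+UB_0)^{-1}$ are bounded on $L^2$ with any
polynomial weight. Fix $s\ge2$. Multiplied by $\av{y}^s$, the last display
becomes $M(z){\bf e}(x,t)$, where $M(z)$ is bounded and analytic on $\CD_0$ and
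$${\bf e}(x,t)=\av{y}^s\big(\chi^c(y)p_t(x-y),\,p_{1+t}(x-y)\big)
\in L^2\oplus L^2 .$$
Therefore
\beq \label{gram}
{\cal G}(x,t;x',t')=\av{{\bf e}(x,t),\CK\,{\bf e}(x',1-t')},\qquad
\CK=M^{T}\av{y}^{-s}K\av{y}^{-s}M .
\eeq
For $0<t\le1$, the Gaussian form of $p_t$ gives
\beq \label{ebound}
\|\partial_x^\mu\partial_t^l{\bf e}(x,t)\|\le C_{\mu l}
\begin{cases}
\av{x}^s\,t^{-3/4-|\mu|/2-l}, & \hbox{for all } x,\\
1, & \hbox{for } |x|\le3 .
\end{cases}
\eeq

{\it Convergence.}
We now define $F^{(k)}$ for an arbitrary bounded operator $\CK$ in (\ref{gram}),
and show that
\beq \label{key}
|F^{(k)}(z,\CK)|\le\frac{C}{1+|\alpha|}\,\frac{\|\CK\|^k}{k!},\qquad k\ge1 .
\eeq

Take a smooth partition of unity of $\mathbb{R}^3$, made of lattice translates
of a rescaled bump supported in a cube of diameter $1/(4k)$. Insert it in each
variable $x_j$ of the determinant, and expand each piece in a Fourier series on
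$Q_1\times\dots\times Q_{2k}$. Every Fourier mode is a product, to which
(\ref{chainbound}) applies. This defines $\CT(\det)$, and it agrees with
(\ref{chain}) on finite sums of rapidly decaying products.

Integrating by parts, the sum of the moduli of the Fourier coefficients is at
most $C^k$ times the largest derivative of the determinant of order at most
four in each $x_j$. Such a derivative is again a determinant of the form
(\ref{gram}), with vectors ${\bf e}_i=\partial_x^{\mu_i}{\bf e}(x_i,t_i)$ and
${\bf e}'_j=\partial_x^{\mu_j}{\bf e}(x_j,1-t_j)$. By Gram's inequality its
modulus is at most
\beq \label{wedge}
\|\CK\|^k\,\Big\|\bigwedge_i{\bf e}_i\Big\|\prod_j\|{\bf e}'_j\| .
\eeq

Consider the sequences of cubes with $I\le\sigma$, where $\sigma\ge k$. For
$x_j\in Q_j$, the Cauchy--Schwarz inequality gives
\beq \label{path}
\sum_{i=j}^{l-1}|x_{i+1}-x_i|\le1+\sqrt{\sigma(t_l-t_j)},\qquad
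|x_j|\le2+\sqrt{\sigma\min(t_j,1-t_j)} .
\eeq
There are thus at most $(C\sigma)^{Ck}$ such sequences. Moreover $|x_j|\le3$
whenever $t_j$ or $1-t_j$ is at most $1/\sigma$. By (\ref{ebound}), every vector
in (\ref{wedge}) has norm at most $C\sigma^C$, and so do the weights
$\av{x_j}^\gamma$. Summing $(C\sigma)^{Ck}e^{-c\sigma}$ over dyadic $\sigma$, the
sequences with $I>k^{3/2}$ contribute at most
$C\Omega\|\CK\|^ke^{-ck^{3/2}}$ to $\CT(\det)$.

For the remaining sequences take $\sigma=k^{3/2}$ and $\epsilon=k^{-1/10}$.
Their paths are too short to hold $k$ independent orbitals, as we now show.
Divide the time axis into an initial interval of length $\ell=1/\sigma$ and
$O(\log k)$ dyadic intervals $[\ell,2\ell]$. By (\ref{path}), the path through
the vertices of an interval of length $\ell$ has length at most
$2\sqrt{\sigma\ell}$. These vertices can therefore be arranged in at most
$C\sqrt\sigma/\epsilon$ groups, each of extent at most $\epsilon\ell$ in time and
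$\epsilon\sqrt\ell$ in space. The total number of groups is
$O(k^{17/20}\log k)$.

In each group, expand $\partial_x^\mu{\bf e}$ for $|\mu|\le4$ in $(x,t)$ about
one member, through degree $p-1$. By (\ref{ebound}) the remainder has norm at
most $C_p\epsilon^pk^C$, where the exponent $C$ does not depend on $p$. On the
initial interval this uses the second line of (\ref{ebound}).

The Taylor coefficients span a space of dimension at most $C_pk^{17/20}\log k$,
which is less than $k/2$ for large $k$. Split each ${\bf e}_i$ into its
projection on this space and the rest. Every nonzero term of the exterior
product then contains at least $k/2$ of the small parts, so for large $k$
$$\Big\|\bigwedge_i{\bf e}_i\Big\|\le k^{Ck}\left(C_pk^{-p/10}\right)^{k/2}.$$
All other factors, including the number of sequences, are at most $k^{Ck}$ with
$C$ independent of $p$. For $p$ large enough, these sequences contribute at most
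$C\Omega\|\CK\|^kk^{-2k}$. The finitely many small $k$ are covered by the
previous paragraph's bound $(C\sigma)^{Ck}$. Together with (\ref{time}), this
proves (\ref{key}).

{\it The infinite-volume limit.}
For $B=z\chi$ with $0\le\chi\le1$ one has
\beq \label{UB}
U(1+BU)^{-1}=U^{1/2}\big(1+zU^{1/2}\chi U^{1/2}\big)^{-1}U^{1/2}.
\eeq
This operator is analytic in $z\in\CD$, bounded uniformly in $\chi$ on compact
subsets, and strongly continuous in $\chi$. By analytic continuation,
(\ref{expansion}) holds for all $z\in\CD$ and all complex $\alpha$.

Now let $\Pi$ increase to $\chi_R-\chi_4$. The left side of (\ref{expansion})
tends to $F_R$, because $e^{-W}e^{-H}$ has trace norm at most $C^{N+1}/N!$. On
the right side $\CK$ converges strongly and boundedly to an operator $\CK_R$,
and the bounds above allow dominated convergence.

Finally let $R\to\infty$. Since $\av{y}^{-s}\chi^cU^{1/2}$ is compact and
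$\av{y}^{-s}(1-\chi_R)\to0$ in norm, $\CK_R$ converges in norm, locally uniformly
in $\CD$. Its limit $\CK(z)$ is given by (\ref{gram}) with
\beq \label{Kinf}
K=z\chi^c-z^2\chi^c\,\frac{U}{1+zU}\,\chi^c .
\eeq
Each $F^{(k)}$ is a homogeneous polynomial in $\CK$, so (\ref{key}) and Cauchy's
estimate give
\beq \label{final}
F(z)=\lim_{R\to\infty}F_R(z)=F_4(z)+\sum_{k\ge1}F^{(k)}(z,\CK(z)),\qquad
|F-F_R|\le\frac{C\|\CK-\CK_R\|}{1+|\alpha|},
\eeq
locally uniformly in $\CD$.

\section{The results for the high-order virial coefficients}

Equation (\ref{final}) shows that all the $b_{n,1}$ exist and are entire in
$\alpha$, and that $F$ is analytic in $\CD$. The only possible singularity on
the unit circle is $z=-1$. It can only come from the ideal-gas factor
$U/(1+zU)$ in (\ref{Kinf}), since everything else is analytic in $\CD_0$.

Near this point write $z=-e^{-\kappa^2/2}$ with $\re\kappa>0$. At momentum
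${\bf p}$ the factor equals
$$\frac{e^{\kappa^2/2}}{e^{({\bf p}^2+\kappa^2)/2}-1}
=\frac{2e^{\kappa^2/2}}{{\bf p}^2+\kappa^2}
+\hbox{a bounded function, analytic in }\kappa^2 .$$
The kernel of $({\bf p}^2+\kappa^2)^{-1}$ is $e^{-\kappa r}/(4\pi r)$, with
$r=|y-y'|$. For $\re\kappa>0$, its Taylor remainder after $J$ terms is at most
$|\kappa|^Jr^{J-1}$. If we choose $s=J+1$, the weights in (\ref{gram}) make all
the terms and the remainder Hilbert--Schmidt. Thus $\CK(z)$ is a polynomial in
$\kappa$ plus $O(|\kappa|^J)$ in norm.

By (\ref{key}), the sum in (\ref{final}) is an entire function of $\CK$. Also,
$\kappa$ is $\sqrt{1+z}$ times a function analytic at $z=-1$. We conclude that,
for every $J$,
\beq \label{puiseux}
F(z)=\sum_{j<J}c_j(\alpha)(1+z)^{j/2}+O\big(|1+z|^{J/2}\big),
\eeq
with entire functions $c_j$. The estimate is uniform in the slit disc
$\{|z|\le r_1\}\cap\CD$, up to both sides of the cut, for some $r_1\in(1,r_0)$.

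We extract the coefficients in the standard way \cite{FO}, by deforming Cauchy's
contour to the boundary of the slit disc. The remainder in (\ref{puiseux})
contributes at most
$$C\int_1^{r_1}(x-1)^{J/2}x^{-n-1}dx+Cr_1^{-n}=O(n^{-J/2-1}).$$
The terms with even $j$ are polynomials. The term with $j=2l+1$ contributes
$c_j\binom{l+1/2}{n}$. By Stirling's series, this binomial coefficient is
$(-1)^nn^{-l-3/2}/\Gamma(-l-1/2)$ times an asymptotic series in $1/n$ that starts
with $1$. As $J$ is arbitrary, this proves (\ref{main}), with
$C_0=c_1/(2\sqrt\pi)$. In particular $|b_{n,1}|\le Cn^{-3/2}$, so (\ref{F})
converges absolutely for $|z|\le1$. This completes (i).

The cut plane also tells us how to sum the series in the degenerate regime. The
map $z=4\zeta/(1-\zeta)^2$ takes the unit disc onto $\CD$. Expanding $z^n$ in
powers of $\zeta$ gives
\beq \label{conformal}
F(z)=1+\sum_{l=1}^\infty\left[\sum_{n=1}^l4^n\binom{l+n-1}{2n-1}b_{n,1}\right]
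\left(\frac{\sqrt{1+z}-1}{\sqrt{1+z}+1}\right)^l .
\eeq
The $l$-th term uses only the first $l$ coefficients. The series converges
geometrically for every $z>0$ and every scattering length. Conformal maps have
been combined with Borel summation for the diagrammatic series of the unitary
gas \cite{Rossi}. For the polaron sequence no Borel transform is needed.

\section{Weak coupling expansion}

We now let $\alpha\to-\infty$, that is $\nu\to+\infty$. At fixed $n$ the leading
term is the familiar first-order result \cite{LeeYang}. The point is to show
that it holds uniformly in $n$.

First fix $R\ge4$ and let $\Pi_R=\phi\Gamma(\chi_R)$. On $N$ fermions, Duhamel's
formula gives
\beq \label{duhamel}
-\nu^2\partial_\nu\Tr[\Pi_Re^{-H}]=\int_0^1dt\,
\Tr\big[\Pi_Re^{-(1-t)H}(\nu\Xi^\dagger)(\nu\Xi)e^{-tH}\Pi_R\big].
\eeq
By (\ref{resolvent}), $H\to H_0$ in the norm resolvent sense. Also
$\nu(T_E+\nu)^{-1}\to1$ strongly. Hence $\nu\Xi e^{-tH}$ and its adjoint converge
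strongly to $Ae^{-tH_0}$ and its adjoint, with norms at most $Ct^{-3/4}$.

By (\ref{w2}) with $p=1/2$, the singular values of $\Pi_Re^{-H/3}$ satisfy
$\sum_js_j^{1/2}\le C^{N+1}/N!$, uniformly in $\nu$. This operator converges in
norm, and therefore also in trace norm. For each $t$, either it or its adjoint
can be factored out of the integrand in (\ref{duhamel}). We may thus take the
limit under the integral and under the sum over $N$. Integrating from $\nu$ to
infinity, where $F_R=1$, we obtain
\beq \label{first}
\nu\,[F_R(z)-1]\to\int_0^1dt\,\av{e^{-(1-t)H_0}A^\dagger Ae^{-tH_0}}_{z\chi_R}
=\int_0^1dt\int d^3x\,\pi_t(x)\big(e^{-th}f_{z\chi_R}e^{-(1-t)h}\big)(x,x).
\eeq
Here $\pi_t(x)=\lambda_T^3\int d^3y\,\phi(y)p_t(x-y)p_{1-t}(x-y)$ is a
probability density. The convergence is locally uniform in $\CD$, and for $R=4$
in $\CD_0$.

As $R\to\infty$, $f_{z\chi_R}$ tends strongly and boundedly to $z/(1+zU)$. The
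right side of (\ref{first}) then tends to the density of the ideal gas. The last
estimate in (\ref{final}) allows us to exchange the two limits. Since
$|\alpha|=2\lambda_T^3\nu$, we find
$$|\alpha|\,[F(z)-1]\to2\sum_{n\ge1}\frac{(-1)^{n-1}z^n}{n^{3/2}},\qquad|z|<1 .$$
In other words, $y_n=(-1)^{n-1}n^{3/2}|\alpha|\,b_{n,1}$ tends to $2$ for each
fixed $n$.

Uniformity comes from section V. By (\ref{key}), and by (\ref{first}) with
$R=4$, the expansion (\ref{puiseux}) of $|\alpha|(F-1)$ has coefficients and
remainder bounded uniformly for $\alpha\le-1$. Hence
$y_n=|\alpha|C_0+|\alpha|C_1/n+O(n^{-2})$ with uniformly bounded constants, and so
\beq \label{steps}
|y_{n+1}-y_n|\le C/n^2 .
\eeq
Combined with the limit at fixed $n$, this shows that $\sup_n|y_n-2|$ and
$\sup_nn|y_{n+1}-y_n|$ both tend to zero. Therefore
\beq \label{weak}
b_{n,1}=\frac{2(-1)^n}{\alpha\,n^{3/2}}\,[1+o(1)]\quad\hbox{uniformly in }n,
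\qquad C_0(\alpha)=-\frac{2}{\alpha}\,[1+o(1)].
\eeq
For $n=1,2$ this gives $\Delta b_2=-1/\alpha$ and
$\Delta b_3=1/(\sqrt2\,\alpha)$, the fermionic weak coupling results of
\cite{Marcelino}. For $\alpha$ below some $-\alpha_0$ we have $y_n>1$ and
$y_{n+1}/y_n<1+1/n<(1+1/n)^{3/2}$ for all $n$. This is statement (iii).

We can now return to arbitrary coupling. Let $\CE$ be the set of real $\alpha$ at
which all the $C_j$ vanish. By (\ref{weak}) the entire function $C_0$ is not
identically zero, so $\CE$ has no accumulation point. For $\alpha\notin\CE$, let
$C_j$ be the first nonzero amplitude. Two terms of (\ref{main}) give
\beq \label{ratio}
\frac{b_{n+1,1}}{b_{n,1}}=-\left[1-\frac{j+3/2}{n}+O(n^{-2})\right],
\eeq
which completes (ii). One has $j=0$ except at the isolated zeros of $C_0$.

At a point of $\CE$ the coefficients would decay faster than every power of $n$.
In the unitary limit, the published values are $b_{1,1}=\sqrt2$,
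$b_{2,1}=-0.3551$ \cite{Liu}, and $b_{3,1}=0.186(2)$, $b_{4,1}=-0.120(2)$
\cite{HouDrut}. The last two are twice the $\Delta b_{n1}$ of that reference.
They give
$$(-1)^{n-1}n^{3/2}b_{n,1}=1.41,\ 1.00,\ 0.97,\ 0.96\qquad(n=1,2,3,4).$$
These values suggest that $C_0(0)$ is close to one, and that the law
(\ref{main}) is already visible at low order. This is evidence, and not a proof,
that $0\notin\CE$.

\section{Virial coefficients for trapped gases}

In the Local Density Approximation a trap $V({\bf r})\ge0$ multiplies both
fugacities by $e^{-\beta V}$, where we have restored $\beta$. The generating
function becomes
\beq \label{LDA}
F'(z)=\int d^3{\bf r}\;e^{-\beta V({\bf r})}F\big(ze^{-\beta V({\bf r})}\big),
\eeq
the prime denoting the presence of the trap. The domain $\CD$ contains the
segment from the origin to each of its points. So $F'$ is analytic in $\CD$
whenever $e^{-\beta V}$ is integrable, and the rearrangement (\ref{conformal})
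applies to it, with constant term $F'(0)$.

For $V=\sum_iw_ix_i^2/2$, the coefficient $b_{n,1}$ is multiplied by
$[2\pi/\beta(n+1)]^{3/2}(w_1w_2w_3)^{-1/2}$ \cite{Marcelino}. Equation
(\ref{main}) then gives
\beq \label{trap}
b'_{n,1}=\left(\frac{2\pi}{\beta}\right)^{3/2}\frac{(-1)^{n-1}}{\sqrt{w_1w_2w_3}}
\;\frac{C_0(\alpha)+O(1/n)}{n^3}.
\eeq
A harmonic trap improves the decay from $n^{-3/2}$ to $n^{-3}$. It changes
neither the signs nor the radius of convergence.

\section{Conclusions}

The virial coefficients $b_{n,1}$ of the zero-range Fermi gas were studied to all
orders, with no restriction to two-body processes. For every scattering length
their generating function is analytic in the fugacity plane cut along
$(-\infty,-1]$. They obey the large-order expansion (\ref{main}), and through
(\ref{conformal}) they determine the impurity partition function at every
nonzero temperature.

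The weak coupling formula was shown to hold uniformly in the order, which proves
the conjecture of Hou and Drut for $\alpha\le-\alpha_0$. Analyticity in $\alpha$
then gives the alternation at large order for all couplings outside a discrete
set. The same conclusions hold in a harmonic trap under the Local Density
Approximation.

Our constants are not explicit, and the sign of $C_0$ at strong coupling remains
to be proved. Sectors with more minority particles, whose stability was recently
established \cite{Goto}, were not treated. Nor was the Bose gas, for which
(\ref{stab}) fails.

\end{document}
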